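\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[A short homotopy solution]{A short homotopy solution to the A-B slice problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman and Krushkal used the $2$-Engel relation to solve the A-B slice problem up to homotopy for a universal family of generalized Borromean rings. We give a short proof of their theorem, which contracts one link component at a time and needs no Milnor groups or $\bar\mu$-invariants. It applies to every link with unknotted components and vanishing linking numbers.
\end{abstract}

\maketitle

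\section{Introduction}

Since Milnor's paper on link homotopy \cite{M}, the basic way to undo a link has been to shrink one component in the complement of the others and then go on to the next. For the Borromean rings this cannot even begin. We show that in the setting of the A-B slice problem it can be carried through to the end.

The generalized Borromean rings are the links obtained from the Hopf link by a non-trivial amount of iterated ramified Bing doubling. Freedman \cite{F1,F2} showed that $4$-dimensional topological surgery for free groups is equivalent to the statement that these links are A-B slice. Roughly, one splits the $4$-ball in two, once for each link component, and asks for disjoint standard embeddings of all the halves, attached to the link and its parallel copy. Krushkal \cite{K} solved the problem for all links with vanishing linking numbers when the word ``standard'' is dropped. Freedman and Krushkal \cite[Theorem 1]{FK} kept a standardness condition, allowed the $2$-handles to have self-intersections, and found a solution for the generalized Borromean rings. We reprove that theorem in the following form. Its two notions of a homotopy solution are those of \cite{FK} and are recalled in section \ref{AB section}.

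\begin{thm}\label{main}
A link with unknotted components and vanishing pairwise linking numbers is both link-homotopy A-B slice and homotopy A-B slice. In particular, this holds for all generalized Borromean rings.
\end{thm}

The proof in \cite{FK} treats the generalized Borromean rings whose $\bar\mu$-invariants of length at most four vanish, a family that is still universal for surgery. For the Borromean rings themselves it sketches a link-homotopy solution. It rests on a commutator calculation in the free Milnor group, whose steps are realized by three types of links. Ramification is handled by an induction over homotopically essential sublinks, and standardness is checked with Whitney disks. The sequel \cite{FK2} builds on the same calculation to obtain a stronger kind of solution for more highly doubled links. We do not consider that refinement, or the new surgery models of \cite{FK}. Our results concern maps only, and are independent of the recently announced failure of disk embedding for free groups \cite{O}.

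Two ideas are taken from \cite{FK}. The first is that dotted circles which are null-homotopic on one side of a decomposition can impose $2$-Engel relations on the other. The second, from \cite[Section 4.1]{FK}, is to use a surface and its complementary Bing double to make a link more deeply nilpotent. We also use the relative slice formulation of Freedman and Lin \cite{FL}.

The simplification comes from working in the fundamental group itself. A component $j$ that passes through dotted circles according to a word $w$ can be multiplied by a value of $w$ by pushing the other components over those circles. Once $j$ has been contracted, the push is undone. The rest of the link is then exactly as it was, so there are no error terms to track. We apply this to two words, $[x,y]$ and $[x,x^y]$, and the only algebra needed is that $2$-Engel groups are metabelian. Standardness follows from the asphericity of a wedge of circles.

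Section \ref{Engel section} proves the algebraic fact. Section \ref{AB section} gives the definitions and a criterion for standardness. Theorem \ref{main} is proved in section \ref{proof section}.

\section{The $2$-Engel relation}\label{Engel section}

Write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and let $N'$, $N''$ be the first two derived subgroups of a group $N$. The following lemma is due to Hopkins \cite{H} and Levi \cite{L}. The proof is a shortened form of the usual one (cf.\ \cite[Section 12.3]{R}).

\begin{lemma}\label{Engel}
In any group $N$, each element of $N''$ is a product of elements $[x,x^y]$ with $x,y\in N$.
\end{lemma}

\begin{proof}
The set of elements $[x,x^y]$ is closed under conjugation and inversion, so their products form a normal subgroup. In the quotient $\Gamma$ every element commutes with its conjugates. We must show that $\Gamma'$ is abelian.

Fix $x\in\Gamma$. Its normal closure $M$ is abelian; write it additively. Conjugation by $g\in\Gamma$ acts on $M$, from the right, as $1+t_g$, where $mt_g=[m,g]$. Since $[m,g]=(g^{-1})^m g$ commutes with $g$, we have $t_g^2=0$. So the operators of $g$ and $g^{-1}$ are $1\pm t_g$, and their sum is $2$. Applied to a product $gh$, this gives
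\[
(1+t_g)(1+t_h)+(1-t_h)(1-t_g)=2,\qquad\text{that is,}\quad t_gt_h=-t_ht_g.
\]
Hence $[g,h]$ acts as $(1-t_g)(1-t_h)(1+t_g)(1+t_h)=1+2t_gt_h$, which commutes with every $t_k$. Thus $[[g,h],k]$ acts trivially on $M$, and so commutes with $x$. As $x$ was arbitrary, $[[g,h],k]$ is central. The map $k\mapsto[[g,h],k]$ is therefore a homomorphism to the center, and it vanishes on $\Gamma'$.
\end{proof}

\section{The A-B slice problem}\label{AB section}

\subsection{The relative slice problem}
We follow \cite{FL} and \cite[Section 3]{FK}. A system of disks in a $4$-manifold is \emph{standard} if, up to isotopy rel boundary, it is obtained by pushing disjoint disks from the boundary into the interior. Write $D^4=(S^3\times[-1,0])\cup D_0$, where $D_0$ is a concentric ball with boundary $S^3\times 0$. The second coordinate, continued radially into $D_0$, is called \emph{depth}.

A \emph{decomposition} $D^4=A\cup B$ is a splitting into two smooth codimension zero submanifolds which extends the genus one Heegaard splitting $\partial D^4=\partial^+A\cup\partial^+B$. Each side $C$ comes with a handle structure of the following kind. Start with a collar on the solid torus $\partial^+C$. Remove neighborhoods of standard slices for an unlink $K_C$ in its inner boundary; these are the dotted circles, or $1$-handles. Then attach $2$-handles along a link $J_C$. The $2$-handles lie in the ball $D_C$ complementary to the collar.

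Let $L=(l_1,\dots,l_n)$ have unknotted components, and let $V_i$, $V_i'$ be disjoint tubular neighborhoods of $l_i$ and of an untwisted parallel copy. Choose decompositions $D^4=A_i\cup B_i$, and diffeomorphisms $\phi_i,\psi_i$ of $D^4$ taking the collars of $A_i$, $B_i$ to $V_i\times[-1,0]$, $V_i'\times[-1,0]$. We call the $2n$ submanifolds $\phi_i(A_i)$, $\psi_i(B_i)$ the \emph{pieces}. The A-B slice problem asks, with homeomorphisms allowed, whether the pieces can be chosen disjoint.

Let $J,K\subset\partial D_0$ be the unions of the links $J_C$, $K_C$ over all pieces. The neighborhoods removed from the collars are zero-framed $2$-handles attached to $D_0$ along $K$. Their union with $D_0$ is denoted $H_K\subset D^4$.

\subsection{Homotopy solutions}

\begin{definition}[{\cite[Section 3.2]{FK}}]
The link $L$ is \emph{link-homotopy A-B slice} if, for some choice of pieces, the components of $J$ bound disjoint maps of disks in $H_K$ such that
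\begin{itemize}
\item[(a)] for each piece $C$, the disks bounded by $J_C$ miss the handles attached along $K_C$.
\end{itemize}
A map of a piece $C$ into $D^4$ is \emph{homotopy standard} if it is homotopic to the inclusion through maps that fix the collar minus the slices and send the $2$-handles to disjoint subsets of $D_C$. The link is \emph{homotopy A-B slice} if, for some choice of pieces, the pieces admit disjoint homotopy standard maps.
\end{definition}

A $2$-handle deformation retracts to the union of its core and its attaching region, so a proper map of the core determines a map of the handle. To prove both assertions of theorem \ref{main}, it is therefore enough to find disjoint disks in $H_K$ satisfying (a) and
\begin{itemize}
\item[(b)] for each piece $C$, the disks bounded by $J_C$ are homotopic in $D_C$, rel boundary and through disjoint proper maps, to the cores of the $2$-handles of $C$.
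\end{itemize}

Here is our criterion for (b). Call disks $f_1,\dots,f_r$ bounded by a link $(u_1,\dots,u_r)$ in $\partial D_0$ \emph{layered} if there are depths $0<t_1<\dots<t_r$ such that $f_s$ is the annulus $u_s\times[0,t_s]$, capped at depth $t_s$ by a null-homotopy of $u_s$ in $S^3\sm(u_{s+1}\cup\dots\cup u_r)$.

\begin{lemma}\label{layered}
Layered disks for an unlink are homotopic, rel boundary and through disjoint proper maps, to any standard system with the same boundary.
\end{lemma}

\begin{proof}
Isotope the standard disks $\Delta_1,\dots,\Delta_r$ to be layered, with the same depths as the $f_s$. Suppose that $f_{s+1},\dots,f_r$ have already been moved to $\Delta_{s+1},\dots,\Delta_r$. Let $D$ be the ball bounded by the sphere at depth $t_s$; it misses $f_1,\dots,f_{s-1}$. The caps of $f_s$ and $\Delta_s$ have the same boundary and lie in $D\sm(\Delta_{s+1}\cup\dots\cup\Delta_r)$. This space is homotopy equivalent to a wedge of circles, so the two caps are homotopic in it rel boundary.
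\end{proof}

\section{Proof of theorem \ref{main}: contracting one component at a time}\label{proof section}

\subsection{Patterns}
A \emph{pattern} on a knot $j$ is a $3$-ball $b$ meeting $j$ in an unknotted arc, together with disjoint oriented disks in $b$ that are transverse to $j$ and have boundaries disjoint from it. These boundaries are the \emph{curves} of the pattern. Its \emph{word} records the signed intersections of the arc with the disks, using one letter for each disk. A copy of a pattern can be placed on any knot without moving the knot. Several patterns in a row will be regarded as one, whose word is the product of their words in separate letters.

Cutting open one of the Borromean rings gives the \emph{commutator pattern}. It has two curves $u,v$, bounding disks $d_u,d_v$, and its word is $[x,y]$. The \emph{Engel pattern} is provided by the next lemma; it is a variant of the band-summed links of \cite[Section 4]{FK}.

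\begin{lemma}\label{pattern}
There is a pattern with word $[x,x^y]$ and curves $e,f$, such that $e$ is null-homotopic in $b\sm(j\cup f)$ and $f$ is null-homotopic in $b\sm j$.
\end{lemma}

\begin{proof}
In the commutator pattern, join $d_u$ to $d_v$ by a band that misses $j$ and respects orientations. Let $e$ be the boundary of the resulting disk, and let $f$ be a small circle around the band. As the disk for $f$, take a thin sleeve that runs along the band from $f$ and encloses $d_v$. Each passage of $j$ through $d_v$ now enters the sleeve, crosses the disk of $e$, and leaves the sleeve. So the word is $[x,x^y]$.

The curves $u,v$ have linking number zero with $j$, so they are null-homotopic in $b\sm j$, whose fundamental group is $\mathbb Z$. The curve $f$ lies in a small ball disjoint from $j,u,v$. Hence $f$ is null-homotopic in $b\sm j$, and the null-homotopies of $u,v$ can be made to miss it. Their band sum $e$ is then null-homotopic in $b\sm(j\cup f)$.
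\end{proof}

Let $j\cup R$ be a link, with a pattern on $j$ whose ball misses $R$. A \emph{tongue} is a parallel copy of one of the disks of the pattern, together with a band that joins it to $R$ and misses $j$. Pushing $R$ across disjoint tongues gives a link $R^\sharp$. It is isotopic to $R$, and it is a band sum of $R$ with parallel copies of the curves of the pattern.

\begin{lemma}\label{tongues}
Let $N\subset\pi_1(S^3\sm R)$ be the normal subgroup generated by the meridians of a sublink $R_1$, and let $w$ be the word of the pattern. Suppose that $j$ represents $w(g_1,\dots,g_r)^{-1}$ with all $g_s\in N$. Then there are disjoint tongues, attached to $R_1$, such that $j$ is null-homotopic in $S^3\sm R^\sharp$.
\end{lemma}

\begin{proof}
Use the ball $b$ as the base point. Write $g_s$ as a product of conjugates of meridians of $R_1$ and their inverses. Take a stack of parallel copies of the $s$-th disk, one for each factor, in order. Join each copy to $R_1$ by a band along the conjugating path, adding a half twist if the sign requires it. The paths can be slid off the disks, and by general position the bands miss $j$ and each other.

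Now withdraw the tongues by an ambient isotopy taking $R^\sharp$ to $R$. Wherever $j$ crosses a tongue it is dragged along, and it acquires a loop that runs down the band, around $R$, and back. Each passage of $j$ through the $s$-th stack thus inserts $g_s^{\pm1}$, according to its sign. The image of $j$ represents $w(g_1,\dots,g_r)\cdot w(g_1,\dots,g_r)^{-1}=1$.
\end{proof}

\subsection{The decomposition}
We use the same decomposition for all components of $L$. It depends on two integers $p,q$, to be chosen below. Let $V=\partial^+A$, and let $c$ be the core of $V\times0$.
\begin{itemize}
\item Place $p$ commutator patterns on $c$, and let $Y$ be the union of their curves.
\item Place $q$ Engel patterns on each component of $Y$, in small balls missing $c$, and let $E$ be the union of their curves.
\end{itemize}
Both $Y$ and $c\cup E$ are unlinks. Push the pattern disks of $Y$ into the collar $V\times[-1,0]$ to get slices $\Delta_Y$. Push those of $E$, and a disjoint spanning disk for $c$, into $D_0$ to get slices $\Delta_E$, $\Delta_c$. With $\nu$ denoting a tubular neighborhood, let
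\[
A_0=(V\times[-1,0])\cup\nu\Delta_c,
\]
and let $B_0$ be the closure of its complement. This is the trivial decomposition: $A_0$ is an unknotted $2$-handle and $B_0$ is a collar on $\partial^+B$. Set
\[
A=(A_0\sm\nu\Delta_Y)\cup\nu\Delta_E,\qquad B=(B_0\sm\nu\Delta_E)\cup\nu\Delta_Y.
\]
Thus $J_A=c\cup E$, $K_A=Y$, and $J_B=Y$, $K_B=E$, with $D_B=A_0$. We need two properties.
\begin{itemize}
\item[(i)] \emph{The cores of the $2$-handles of each side $C$ are standard in $D_C$.} For $A$ this holds by construction. For $B$, note that $\nu\Delta_c$ cancels the $1$-handle of $V\times[-1,0]\cong S^1\times D^3$. This $1$-handle can be chosen disjoint from $\Delta_Y$, so the cancellation leaves $\Delta_Y$ standard in $A_0$.
\item[(ii)] \emph{Each component of $Y$ is null-homologous in the solid torus $A_0\cap B_0$.} Indeed, the homology of this solid torus is generated by the meridian of $c$, and the components of $Y$ have linking number zero with $c$.
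\end{itemize}

Choose $\phi_i,\psi_i$ with $\phi_i(c)=l_i$, and put $E_i=\phi_i(E)\subset V_i$ and $\widehat Y_i=\psi_i(Y)\subset V_i'$. By (i), $\widehat Y_i$ is an unlink in $S^3$. The link $J$ consists of the $E_i$, the $l_i$ and the $\widehat Y_i$. Each $l_i$ carries a pattern with word $\prod_{s=1}^p[x_s,y_s]$, and each component of $\widehat Y_i$ carries one with word $\prod_{s=1}^q[x_s,x_s^{y_s}]$. The curves of these patterns make up $K$, and each pattern belongs to the same piece as the knot carrying it.

Order the components of $J$ as follows: first those of all the $E_i$, with each $e$ before its $f$; then $l_1,\dots,l_n$; then those of all the $\widehat Y_i$. Let $U_i\supset V_i\cup V_i'$ be disjoint tubular neighborhoods of the $l_i$.

\begin{proposition}\label{words}
For suitable $p,q$ the following holds. Let $j$ be $l_i$ or a component of $\widehat Y_i$, and let $w$ be the word of its pattern. Let $R$ consist of the components of $J$ that come after $j$, and let $N\subset\pi_1(S^3\sm R)$ be normally generated by the meridians of $R\sm U_i$. Then $j^{-1}$ is a value of $w$ in $N$.
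\end{proposition}

\begin{proof}
Let $\mu_i,\lambda_i$ be the meridian and longitude of $U_i$, and let $P$ be the fundamental group of the exterior of $\bigcup_k U_k$. Let $P_i\subset P$ be normally generated by the $\mu_k$ with $k\ne i$. Since $l_i$ is unknotted, $P_i$ consists of the loops having linking number zero with $l_i$. The linking numbers of $L$ vanish, so $\lambda_i$ bounds an orientable surface in the exterior. Loops on this Seifert surface lie in $P_i$, and hence $\lambda_i\in P_i'$. Choose $p$ so that, for every $i$, the element $\lambda_i$ is a product of $p$ commutators in $P_i$. This fixes $Y$, and with it all the links $j\cup R$.

The group $N$ is the kernel of $\pi_1(S^3\sm R)\to\pi_1(S^3\sm(R\cap U_i))$. For $k\neq i$, every loop in $U_k$ is null-homotopic in $S^3\sm U_i$. Therefore
\begin{equation}\label{loops}
\text{every loop in } U_k\sm R \text{ lies in } N \qquad (k\ne i).
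\end{equation}
In particular $P_i$ maps into $N$. If $j=l_i$, then $j$ is homotopic to $\lambda_i$ in $U_i\sm V_i'$. So $j$ and its inverse are products of $p$ commutators in $N$, as required.

Now let $j\subset\widehat Y_i$. By (ii), all components of $R\cap U_k$ are null-homologous in $U_k$, so $\mu_k$ bounds an orientable surface in $U_k\sm R$. By \eqref{loops}, $\mu_k\in N'$ for $k\ne i$. Thus $P_i$ maps into $N'$, and $\lambda_i\in N''$. Since $\widehat Y_i$ is an unlink, $j$ is null-homotopic in $S^3\sm(R\cap U_i)$. This space is obtained from $U_i\sm R$ by gluing in a solid torus with meridian $\lambda_i$. So $j$ lies in the normal closure of $\lambda_i$, and hence in $N''$. By lemma \ref{Engel}, $j^{-1}$ is a product of elements $[x,x^y]$ with $x,y\in N$. Take $q$ to be the largest number of factors needed for any $j$, and pad shorter products with trivial factors.
\end{proof}

\subsection{The disks}
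Let the components of $J$ descend vertically into $D_0$. We cap them off in the chosen order, each in its own interval of depths.

The components of $E_i$ are capped inside their Engel balls, using lemma \ref{pattern}. These caps miss the later components of $J$, and also a thin neighborhood of $\phi_i(Y)$, in which we take all parallel copies of $\phi_i(Y)$.

Let $j$ be any other component, let $R$ be the link of later components, and let $t'<t<t''$ be depths in the interval of $j$. Proposition \ref{words} and lemma \ref{tongues} give tongues, attached to $R\sm U_i$, and a null-homotopy of $j$ in $S^3\sm R^\sharp$. We take the bands and the null-homotopy to miss the pattern balls of later components. This is possible because each such ball meets its component in an unknotted arc, and so can be absorbed into a tubular neighborhood of it.

A tongue with disk $d$ and band $\beta$ determines a $3$-ball
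\[
Q=(d\times[-\varepsilon,t''])\cup(\beta\times[t',t'']),
\]
where $-\varepsilon$ is the depth of the slices in the collars. The ball $Q$ meets the vertical annuli of $R$ in a disk on $\partial Q$. Replace that disk by the rest of $\partial Q$. The part of $\partial Q$ at negative depth is a parallel copy of the core of a handle attached along $K$, so the new surfaces lie in $H_K$. When this has been done for all the tongues, the cross-section of these surfaces at depth $t$ is $R^\sharp$, and below depth $t''$ it is $R$ again. Cap off $j$ at depth $t$ by its null-homotopy.

The new surfaces miss the annulus $j\times[0,t]$, because $j$ meets the tongues only in the interiors of their disks. At depths less than $t'$ they consist of copies of cores and the annuli $\partial d\times[0,t']$, which all earlier stages have avoided. So the construction ends with disjoint maps of disks in $H_K$ bounded by $J$.

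Condition (a) holds because the tongues for a pattern in $U_i$ are attached only to components outside $U_i$.

For (b), fix a piece $C$ and erase the disks of all other pieces. The balls $Q$ used to modify the disks of $C$ are pairwise disjoint. They lie in $D_C$, since the corresponding patterns belong to other pieces. The interior of such a ball meets only the disk of the knot $j$ carrying the pattern and, if $j=l_i$, the disks of $E_i$. All of those have been erased. We can therefore push the disks of $C$ back across the balls $Q$, keeping them disjoint. The result is a layered system for $J_C$ in $D_0$.

The ball $D_C$ differs from $D_0$ only by a collar on a part of the boundary away from $J_C$. By (i), the cores of the $2$-handles of $C$ can thus be isotoped in $D_C$, rel boundary, to a standard system in $D_0$. Lemma \ref{layered} now gives (b), and theorem \ref{main} is proved. \qed

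\begin{remark}
Neither hypothesis of the theorem can be removed. Unknottedness is forced by the existence of the $\phi_i$. By Alexander duality, in any decomposition the core of $\partial^+C$ is rationally null-homologous in $C$ for one of the two sides $C$ \cite[Section 3]{K}. Disjoint maps of the pieces then give disjoint rational $2$-chains bounded by the $l_i$ or their parallel copies, so the linking numbers vanish.
\end{remark}

\end{document}
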